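\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm d}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}

\begin{document}

\title[An elementary proof of almost multiplicity one]
{An elementary proof of the almost multiplicity-one criterion for spherical
varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected spherical subgroup of a connected reductive group $G$
over $\mathbb F_q$. Chen, Shi and Tan determined, in terms of Borel stabilizers
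on $G/H$, when almost every irreducible representation of $G(\mathbb F_{q^n})$
has a one-dimensional space of $H(\mathbb F_{q^n})$-invariants. We prove their
theorem, in all characteristics, from the orthogonality relations and a
dimension count. No Deligne--Lusztig characters, sheaves or cohomology are used.
The proof also shows that the proportion of exceptional representations is
$O(q^{-n})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a spherical subgroup $H$ of a reductive group $G$ over a finite field, the
dimension of the space of $H$-invariants in a representation is usually studied
through Deligne--Lusztig characters. Formulas for these characters were found by
Lusztig \cite{Lu} for symmetric spaces, by Reeder \cite{R} for certain
restriction problems, and by Shi \cite{S1,S2} for connected spherical subgroups
in general. Aizenbud and Avni \cite{AA} and Shechter \cite{She} obtained uniform
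upper bounds using character sheaves.

Chen, Shi and Tan \cite{CST} characterized the pairs $(G,H)$ for which this
dimension equals $1$ for almost all irreducible representations. To prove that
their condition is sufficient, they reduce to regular Deligne--Lusztig
characters and realize these by character sheaves. Deligne's theory of weights
then turns each multiplicity into a Frobenius trace on a top cohomology group,
which they compute with the help of Knop's results on Borel stabilizers.

The present proof computes no individual multiplicity in that direction. It
bounds the variance of the multiplicity over all irreducible representations at
once. By orthogonality of characters, this comes down to bounding the dimension
of one variety.

\subsection{Main results and an example}
Let $G$ be a connected reductive group over an algebraic closure $\mathrm k$ of
$\mathbb F_q$, and let $H$ be a connected algebraic subgroup. Assume that both
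are defined over $\mathbb F_q$, with Frobenius $F$, and that a Borel subgroup has
a dense orbit on $\CX=G/H$. Choose an $F$-stable Borel pair $(B,T)$, with Weyl
group $W$ and projection $\rd:B\to T$. For $w\in B\backslash G/H$ put
\[
S_w=B\cap wHw^{-1}.
\]
This group is taken with its reduced structure and is well defined up to
$B$-conjugacy.

We write $Q=q^n$, and $Y(Q)=Y^{F^n}$ for a variety $Y$ defined over
$\mathbb F_Q$. For a complex representation $\pi$ of $G(Q)$, put
$m(\pi)=\dim\pi^{H(Q)}$. A character $\chi$ of $T(Q)$ gives the principal-series
representation $I_\chi=\mathrm{Ind}_{B(Q)}^{G(Q)}(\chi\circ\rd)$. We call $\chi$
and $I_\chi$ \emph{regular} if the stabilizer of $\chi$ in $W^{F^n}$ is trivial.

\begin{defn}[\cite{CST}]
Let $\CE(G,n)$ and $\CP(G,n)$ be the sets of isomorphism classes of irreducible
and of principal-series representations of $G(Q)$. The pair $(G,H)$ has the
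\emph{almost multiplicity-one property} if the proportion of $\pi\in\CE(G,n)$
with $m(\pi)=1$ tends to $1$ as $n\to\infty$. It has this property \emph{with
respect to principal-series representations} if the proportion of
$\pi\in\CP(G,n)$ that are regular and have $m(\pi)=1$ tends to $1$.
\end{defn}

Here is the main theorem of \cite{CST} in its full form. Since Borel pairs are
conjugate, conditions (3) and (4) are unchanged if $(B,T)$ is replaced by any
other Borel pair, $F$-stable or not.

\begin{thm}[Chen--Shi--Tan]\label{thm-main}
These four conditions on $(G,H)$ are equivalent.
\begin{enumerate}
\item The pair has the almost multiplicity-one property.
\item The pair has this property with respect to principal-series
representations.
\item The group $\rd(S_w)$ is finite for exactly one $w\in B\backslash G/H$, and
for this $w$ the group $S_w$ is connected and unipotent.
\item The group $\rd(S_w)$ is finite for exactly one $w\in B\backslash G/H$, and
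for this $w$ the group $S_w$ is trivial.
\end{enumerate}
\end{thm}

We obtain the hard implication (4)$\Rightarrow$(1) in a quantitative form. Let
$r=\dim T$.

\begin{thm}\label{thm-var}
If condition \textup{(4)} holds, then
\[
\sum_{\pi\in\CE(G,n)}\bigl(m(\pi)-1\bigr)^2=O(Q^{r-1}),
\]
and the proportion of $\pi\in\CE(G,n)$ with $m(\pi)\neq1$ is $O(Q^{-1})$.
\end{thm}

\begin{exmp}
Let $H$ be the diagonal torus of $G=\mathrm{PGL}_2$. It acts on $\mathbb P^1$
with one free orbit and two fixed points, so (4) holds. The group $H(Q)$ has
three orbits on $\mathbb P^1(Q)$, so the Steinberg representation has $m=2$.
Hence the exponent $r-1$ cannot be lowered in general.
\end{exmp}

\subsection{Structure of this paper}
Section \ref{sec-prelim} contains a dimension count on the flag variety, together
with short proofs of the classical facts about $G$ that we need. Section
\ref{sec-nec} proves (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). The
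first two implications follow the Mackey argument of \cite{CST}. For the third,
\cite{CST} shows that $\dim\CX=\dim B$ by means of weights and the Steinberg
character; we add up the degrees of principal-series representations instead.
Section \ref{sec-suff} proves Theorem \ref{thm-var} and is the main point of the
paper.

\subsection{Convention}
Varieties and groups are reduced, possibly reducible, and identified with their
$\mathrm k$-points. (Replacing $H$ by $H_{\rm red}$ affects none of the four
conditions.) We set $\dim\emptyset=-\infty$. Let $U$ be the unipotent radical of
$B$, let $B^-=TU^-$ be the opposite Borel subgroup, and put $N=\dim U$. Thus
$\dim B=N+r$ and $\dim G=2N+r$. The identity element is $e$, and
representations are identified with their characters. Implied constants do not
depend on $n$.

Besides basic algebraic geometry and the structure theory of reductive groups,
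we use the following facts. The first two are standard; see \cite{DM} for groups
over finite fields.
\begin{itemize}
\item[(F1)] A variety $Y$ over $\mathbb F_q$ has $\#Y(Q)=O(Q^{\dim Y})$. A
connected linear algebraic group $K$ over $\mathbb F_q$ has
$\#K(Q)=Q^{\dim K}(1+O(Q^{-1}))$. A $d$-dimensional torus over $\mathbb F_Q$ has
between $(Q-1)^d$ and $(Q+1)^d$ rational points.
\item[(F2)] (Lang's theorem.) We have $\CX(Q)=G(Q)/H(Q)$. If $x\in\CX(Q)$ has
stabilizer $B_x$ in $B$, and $F^n$ acts trivially on $\pi_0(B_x)$, then the
$B(Q)$-orbits in $(Bx)(Q)$ correspond bijectively to the conjugacy classes of
$\pi_0(B_x)$.
\item[(F3)] The set $B\backslash G/H$ is finite \cite[Corollary 2.6]{Kno}.
\item[(F4)] The centralizer $Z_G(g)$ is a maximal torus for all $g$ in a dense
open subset of $G$ \cite[\S2]{St1}.
\end{itemize}

\section{Preliminaries on Conjugacy Classes}\label{sec-prelim}

\subsection{A dimension count}
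Let $\CB$ be the variety of Borel subgroups of $G$, and put
$\beta(g)=\dim\{B'\in\CB:g\in B'\}$. This is a nonnegative class function, and it
is upper semicontinuous because $\CB$ is projective. For a locally closed subset
$D\subset G$, define $D^{(j)}=\{g\in D:\beta(g)=j\}$ and
\[
\delta(D)=\dim\{(g,B')\in D\times\CB:g\in B'\}
=\max_j\,\bigl(\dim D^{(j)}+j\bigr).
\]
The next lemma computes $\delta$ from the other projection. The device is
Steinberg's \cite{St2}; for spherical subgroups it appears in \cite{AA,S1,CST}.

\begin{lem}\label{lem-count}
Let $K$ be one of the groups $G$, $B$, $H$, and let $D\subset G$ be locally
closed and stable under conjugation. Then
\[
\delta(D\cap K)=\dim K+\max_S\,\bigl(\dim(D\cap S)-\dim S\bigr),
\]
where $S$ runs over the groups $B\cap wKw^{-1}$ with $w\in G$.
\end{lem}

\begin{proof}
The group $K$ has finitely many orbits on $\CB$. The orbit of $w^{-1}Bw$ has
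dimension $\dim K-\dim S$. Over each of its points $B'$, the fibre
$D\cap K\cap B'$ of the second projection is conjugate to $D\cap S$.
\end{proof}

Applying the lemma to $K=G$ and $D^{(j)}$, and then adding $j$ to both sides, we
get
\begin{align}
\dim D^{(j)}+j&=N+\dim(D^{(j)}\cap B),\label{eq-one}\\
\dim D^{(j)}+2j&\le N+\delta(D\cap B).\label{eq-two}
\end{align}

Let $\mathbb G_m$ act on $G$ by conjugation through a cocharacter of $T$ that is
positive on the roots of $U$. The fixed locus is $T$. The limit of $t\cdot g$ as
$t\to0$ exists exactly when $g\in B$, and it then equals $\rd(g)$. The limit as
$t\to\infty$ exists exactly when $g\in B^-$.

Let $C$ be a conjugacy class of $G$. Taking limits shows that
$\rd(\overline C\cap B)=\overline C\cap T$. This set is nonempty because $C$
meets $B$. It is finite because the characteristic polynomial in a faithful
representation is constant on $\overline C$. So, for every closed subgroup
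$S\subset B$, the set $\overline C\cap S$ lies in finitely many cosets of
$S\cap U$, and
\begin{equation}\label{eq-codim}
\dim(\overline C\cap S)-\dim S\le-\dim\rd(S).
\end{equation}

\subsection{Dimensions of centralizers}
The following formula is due to Steinberg \cite{St2} and Spaltenstein
\cite{Spa}. We include a proof that works in every characteristic, so that
nothing below depends on the classification or the finiteness of unipotent
classes.

\begin{prop}\label{prop-dim}
For every $g\in G$ we have $\dim Z_G(g)=r+2\beta(g)$.
\end{prop}

We use an inequality of a familiar kind. Compare the inequality for flips in
\cite[Lemma 5-1-17]{KMM} and the dimension estimates in \cite[\S3]{MV}.

\begin{lem}\label{lem-gm}
Let $\mathbb G_m$ act on an irreducible affine variety $V$ with finitely many
fixed points. Let $o$ be one of them, and put
$V^\pm=\{v\in V:\lim_{t\to0}t^{\pm1}\cdot v=o\}$. Then
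$\dim V\le\dim V^++\dim V^-$.
\end{lem}

\begin{proof}
Embed $V$ equivariantly as a closed subvariety of a representation
$E=E_-\oplus E_0\oplus E_+$, decomposed by the sign of the weights. After a
translation we have $o=0$, and then $V^\pm=V\cap E_\pm$. By graded Noether
normalization, there are $\dim V^+$ weighted homogeneous polynomials whose common
zero set on $V^+$ is $\{0\}$, and similarly for $V^-$. Let $Z$ be an irreducible
component through $0$ of the zero set in $V$ of all these polynomials. Then $Z$ is
$\mathbb G_m$-stable, $Z\cap(E_+\cup E_-)=\{0\}$, and
$\dim Z\ge\dim V-\dim V^+-\dim V^-$.

Choose coordinates on $E$ that are weight vectors. Let $\phi$ be the polynomial
map whose components are the coordinates of weight $0$ and the monomials
$x^by^a$, for all coordinates $x,y$ of weights $a>0$ and $-b<0$. It is constant
on orbits, and $\phi^{-1}(0)=E_+\cup E_-$. Thus $\phi|_Z$ has a one-point fibre,
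so its general fibre is finite. It follows that $\mathbb G_m$ acts trivially on
$Z$, whence $\dim Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dim}]
Let $C$ be the class of $g$ and let $V=\overline C$. Each group $B\cap wBw^{-1}$
contains a maximal torus. So Lemma \ref{lem-count} and \eqref{eq-codim} give
$\delta(V\cap B)\le\dim B-r=N$. By \eqref{eq-two}, we have
$\dim V^{(j)}+2j\le2N$ for all $j$.

Lemma \ref{lem-gm}, applied at a point of the finite set $V\cap T$, gives
\[
\dim C\le\dim(V\cap B)+\dim(V\cap B^-)=2\dim(V\cap B).
\]
Choose $j$ with $\dim(V^{(j)}\cap B)=\dim(V\cap B)$. By \eqref{eq-one},
\[
\dim C\le2\bigl(\dim V^{(j)}+j-N\bigr)\le\dim V^{(j)}\le\dim C.
\]
So equality holds throughout. In particular $V^{(j)}$ meets $C$, which forces
$j=\beta(g)$. Hence $\dim C=2N-2\beta(g)$, and the formula follows.
\end{proof}

\subsection{Counting irreducible representations}
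Both parts of the next proposition are known. The argument for (a) is the twisted
Frobenius--Schur count; see \cite{KM}.

\begin{prop}\label{prop-irr}
We have
\[
\textup{(a)}\ \sum_{\pi\in\CE(G,n)}\pi(e)\ge\#B(Q),\qquad
\textup{(b)}\ \#\CE(G,n)=Q^r+O(Q^{r-1}).
\]
\end{prop}

\begin{proof}
(a) Let $\tau$ be the Chevalley involution of an $F$-stable pinning of
$(G,B,T)$, composed with inversion; for $\mathrm{GL}_d$ this is transposition. It
is an anti-automorphism with $\tau^2=1$ that commutes with $F$, fixes $T$
pointwise and exchanges $U$ with $U^-$. The elements $\tau(u)tu$, for $t\in T(Q)$
and $u\in U(Q)$, are distinct and fixed by $\tau$. So the trace of $\tau$ on the
group algebra $\mathbb C[G(Q)]$ is at least $\#B(Q)$. On the other hand, $\tau$
permutes the simple factors $\mathrm{End}(\pi)$. On a factor that it preserves,
it has the form $x\mapsto ax^{\mathsf T}a^{-1}$ with $a^{\mathsf T}=\pm a$, and
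so it has trace $\pm\pi(e)$. This proves (a).

(b) By (a) and the Cauchy--Schwarz inequality,
$\#\CE(G,n)\ge(\#B(Q))^2/\#G(Q)$. This gives the lower bound.

For the upper bound, recall that $\#G(Q)\cdot\#\CE(G,n)$ is the number of
commuting pairs $(g,z)$ in $G(Q)$. Let $D$ be the closure of the set of elements
whose centralizer is not a maximal torus. There are at most
$\#G(Q)\cdot(Q+1)^r$ pairs with $g\notin D$. The set $D$ is stable under $F$ and
under conjugation, and $D\ne G$ by (F4). As semisimple elements are dense, $D$
contains no maximal torus. Each group $B\cap wBw^{-1}$ is connected and contains
a maximal torus, so $\delta(D\cap B)\le\dim B-1$ by Lemma \ref{lem-count}. By
Proposition \ref{prop-dim} and \eqref{eq-two}, the variety of commuting pairs
with $g\in D$ has dimension
\[
\max_j\,\bigl(\dim D^{(j)}+2j+r\bigr)\le\dim G+r-1.
\]
It therefore has $O(\#G(Q)\cdot Q^{r-1})$ rational points.
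\end{proof}

\section{Necessity of the Criterion}\label{sec-nec}

\subsection{Principal-series representations}
The Bruhat decomposition and Mackey's formula give
\[
\langle I_\chi,I_{\chi'}\rangle_{G(Q)}=\#\{v\in W^{F^n}:v\chi=\chi'\}.
\]
So $I_\chi$ is irreducible when $\chi$ is regular, and each member of $\CP(G,n)$
comes from at most $\#W$ characters.

Only $O(Q^{r-1})$ characters fail to be regular. Indeed, an element
$v\in W^{F^n}$ fixes as many characters of $T(Q)$ as elements of $T(Q)$, since
the kernel and cokernel of $t\mapsto v(t)t^{-1}$ have the same order. The
elements of $T$ fixed by some $v\neq1$ in $W$ form a proper closed $F$-stable
subset, to which (F1) applies.

Since $\#T(Q)\sim Q^r$, condition (2) is therefore equivalent to:
\begin{equation}\label{eq-ps}
m(I_\chi)=1\quad\text{for all but $o(Q^r)$ characters $\chi$ of $T(Q)$.}
\end{equation}
Mackey's formula and (F2) also give
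\begin{equation}\label{eq-mackey}
m(I_\chi)=\#\bigl\{\text{orbits }B(Q)x\subset\CX(Q):
\chi\text{ is trivial on }\rd(B_x(Q))\bigr\}.
\end{equation}

\subsection{The stabilizers}

\begin{prop}\label{prop-nec}
In Theorem \ref{thm-main} we have
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). By (1) and Proposition \ref{prop-irr}(b), only $o(Q^r)$
irreducible representations have $m(\pi)\neq1$. They account for $o(Q^r)$ regular
characters $\chi$, so \eqref{eq-ps} holds.

(2)$\Rightarrow$(3). Let $c_w$ be the number of conjugacy classes of
$\pi_0(S_w)$. Let $n\to\infty$ through sufficiently divisible integers. By (F2)
and (F3), for every $w$ the rational points of $BwH/H$ then form exactly $c_w$
orbits under $B(Q)$. Let $\Omega$ be the set of $w$ for which $\rd(S_w)$ is
finite, and let $\Gamma\subset T$ be the finite group generated by these finite
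groups. Note that $\rd(B_x)=\rd(S_w)$ for all $x\in BwH/H$.

Suppose that $x$ is a rational point of $BwH/H$ with $w\notin\Omega$. An
$F^n$-stable maximal torus of $B_x$ is nontrivial, and $\rd$ is injective on it.
Hence $\rd(B_x(Q))$ has at least $Q-1$ elements. The orbit of $x$ thus
contributes to \eqref{eq-mackey} for only $O(Q^{r-1})$ characters $\chi$.

At least $\#T(Q)/\#\Gamma$ characters are trivial on $\Gamma\cap T(Q)$. By
\eqref{eq-mackey} and the previous paragraph, all but $O(Q^{r-1})$ of them
satisfy $m(I_\chi)=\sum_{w\in\Omega}c_w$. By \eqref{eq-ps}, this sum is $1$. So
$\Omega$ has a single element $w$, and $S_w$ is connected. Then $\rd(S_w)$ is
finite and connected, so $S_w\subset U$.

(3)$\Rightarrow$(4). Let $w$ be as in (3), choose $x\in BwH/H$, and let
$n\to\infty$ through integers for which $x\in\CX(Q)$. As $B_x$ is unipotent,
\eqref{eq-mackey} gives $m(I_\chi)\ge1$ for every $\chi$. So every regular
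$I_\chi$ is an irreducible constituent of $\mathbb C[\CX(Q)]$. Adding their
degrees, we obtain
\[
\#\CX(Q)\ge\frac{\#T(Q)-O(Q^{r-1})}{\#W}\cdot\frac{\#G(Q)}{\#B(Q)}.
\]
By (F1), $\dim\CX\ge r+N=\dim B$. The open $B$-orbit therefore has finite
stabilizers, and by the uniqueness in (3) it is $BwH/H$. Thus $S_w$ is finite and
connected, hence trivial.
\end{proof}

\section{Sufficiency of the Criterion}\label{sec-suff}

Assume condition (4) until the end of Subsection \ref{subsec-var}. Then $B$ has
an orbit of dimension $\dim B$ on the spherical variety $\CX$. Hence
$\dim\CX=\dim B$, that is, $\dim H=N$.

\subsection{The variety $\CZ$}
Consider the following variety, which is defined over $\mathbb F_q$:
\[
\CZ=\{(h,g)\in H\times G:\ h\ne e,\ ghg^{-1}\in H\}.
\]

\begin{lem}\label{lem-Z}
We have $\dim\CZ\le\dim G-1$.
\end{lem}

\begin{proof}
Let $h\in H\setminus\{e\}$, and let $C$ be its conjugacy class in $G$. By (4),
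each $S_w$ is either trivial, and so disjoint from $C$, or has
$\dim\rd(S_w)\ge1$. Lemma \ref{lem-count} and \eqref{eq-codim} therefore give
\[
\dim(C\cap H)+\beta(h)=\delta(C\cap H)\le N-1.
\]
The fibre of $\CZ$ over $h$ maps onto $C\cap H$ by $g\mapsto ghg^{-1}$, and the
fibres of this map are cosets of $Z_G(h)$. By Proposition \ref{prop-dim}, the
fibre over $h$ has dimension
\[
r+2\beta(h)+\dim(C\cap H)\le N+r-1+\beta(h).
\]
Hence $\dim\CZ\le N+r-1+\delta(H)$. Finally, Lemma \ref{lem-count} with $D=G$
gives $\delta(H)=\dim H=N$.
\end{proof}

\subsection{The variance}\label{subsec-var}

\begin{proof}[Proof of Theorem \ref{thm-var}]
For $\pi\in\CE(G,n)$ put $x_\pi=\pi(e)/\#H(Q)$. Since $m(\pi)$ is the average of
$\pi$ over $H(Q)$, we have
\[
m(\pi)-x_\pi=\frac1{\#H(Q)}\sum_{h\in H(Q)\setminus\{e\}}\pi(h).
\]
The second orthogonality relation says that
\[
\sum_\pi\pi(h)\overline{\pi(h')}=\#\{g\in G(Q):ghg^{-1}=h'\}.
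\]
Sum this over $h,h'\in H(Q)\setminus\{e\}$. By Lemma \ref{lem-Z} and (F1),
\begin{equation}\label{eq-var1}
\sum_\pi\bigl(m(\pi)-x_\pi\bigr)^2=\frac{\#\CZ(Q)}{(\#H(Q))^2}=O(Q^{r-1}).
\end{equation}
Next, the identity $\sum_\pi\pi(e)^2=\#G(Q)$ and Proposition \ref{prop-irr} give
\begin{equation}\label{eq-var2}
\sum_\pi(x_\pi-1)^2\le\frac{\#G(Q)}{(\#H(Q))^2}-2\,\frac{\#B(Q)}{\#H(Q)}
+\#\CE(G,n)=O(Q^{r-1}),
\end{equation}
because the two fractions and $\#\CE(G,n)$ all equal $Q^r+O(Q^{r-1})$.

The first assertion follows from \eqref{eq-var1}, \eqref{eq-var2} and the
inequality $(a+b)^2\le2a^2+2b^2$. Each $\pi$ with $m(\pi)\ne1$ contributes at
least $1$ to $\sum_\pi(m(\pi)-1)^2$. So the second assertion follows from
Proposition \ref{prop-irr}(b).
\end{proof}

\subsection{Conclusion}
Proposition \ref{prop-nec} gives
(1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4), and Theorem \ref{thm-var}
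gives (4)$\Rightarrow$(1). Theorem \ref{thm-main} is proved. \qed

\end{document}
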